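\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\title[The generalized BKK Theorem by interpolation]{The BKK Theorem for Khovanskii bases -- an elementary proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the generalized Bernstein--Khovanskii--Kushnirenko (BKK) Theorem of Borovik, Breiding, del Pino, Micha{\l}ek and Zilberberg, which expresses the number of roots of a semimixed system with a Khovanskii basis as a mixed volume. Rescaling the variables shows that each root count is at least the corresponding mixed volume. Lagrange interpolation shows that a positive combination of the root counts is at most the same combination of mixed volumes. The proof uses no intersection theory and no toric geometry, and it does not assume the classical BKK Theorem.

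We also prove the Decoupling Theorem of the same authors by linear algebra, and we recover their count of stationary states of coupled resonators.
\end{abstract}

\maketitle

\section{Introduction}

Many polynomial systems are assembled from a few fixed polynomials. Given finite sets $\mathcal A_1,\ldots,\mathcal A_r$ of polynomials in $\bx=(x_1,\ldots,x_m)$, consider a system
\begin{equation}\label{system}
f_1(\bx)=\cdots=f_m(\bx)=0
\end{equation}
that is divided into $r$ blocks, where the $k_j$ equations of the $j$-th block are linear combinations of the elements of $\mathcal A_j$. We call \eqref{system} a \emph{semimixed system of type} $\bk=(k_1,\ldots,k_r)$. The main theorem of Borovik, Breiding, del Pino, Micha{\l}ek and Zilberberg \cite[Theorem 2.5]{BBPMZ} applies when the $\mathcal A_j$ form a Khovanskii basis and define a generically injective map. It says that the number of solutions of a general such system is a mixed volume, which can be read off from the leading terms. The purpose of this article is to prove this theorem by simpler means.

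The proof in \cite{BBPMZ} is a brief reduction to two substantial results. One identifies the top coefficients of a multigraded Hilbert polynomial with intersection numbers \cite{CidRuiz}, and the other is the classical BKK Theorem \cite{Bernstein}. The theorem can also be approached through flat toric degenerations \cite{BSW,BettiBorovik}, which again end with the BKK Theorem, or through the theory of Khovanskii and Kaveh \cite{Kho92,KK10,KK12}. This last route is the closest to ours. It rests on three equalities: root counts are multi-additive, the degree of a variety is given by its Hilbert function, and the growth of a semigroup is given by a volume.

Our observation is that only the easy inequality in each of the three is needed, provided that all types $\bk$ are treated at once. Let $D(\bk)$ be the general number of solutions and $M(\bk)$ the mixed volume. Multiplying equations, interpolating at their roots and counting lattice points gives
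\[
\sum_{\bk}\frac{D(\bk)}{k_1!\cdots k_r!}\ \leq\ \sum_{\bk}\frac{M(\bk)}{k_1!\cdots k_r!}.
\]
On the other hand, $D(\bk)\geq M(\bk)$ follows by writing down one system with enough roots. Hence equality holds term by term. At no point do we have to compactify, or to show that roots do not escape to infinity.

The separate ingredients have a history. The system with enough roots is that of Huber and Sturmfels \cite{HS}, combined with the rescaling used in SAGBI homotopies \cite{HSS,BSW,BettiBorovik}. Multiplying equations is the idea behind multi-additivity \cite{KK10}. The interpolation estimate is the easy half of Hilbert's theorem on the degree; for arguments of this kind see \cite{Kho11,Ploski}. What we add is the way in which these inequalities force each other to be equalities. All of them are proved below.

\subsection*{Outline}
Section~\ref{sec:count} contains the statement and the complete proof of the generalized BKK Theorem (Theorem~\ref{thm:main}). In Section~\ref{sec:decoupling} we prove the second main result of \cite{BBPMZ}, the Decoupling Theorem, without fiber products or subduction. Section~\ref{sec:resonators} applies both theorems to coupled resonators.

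\subsection*{Notation}
For $\alpha,\bk\in\NN^r$ we write $|\bk|=\sum k_j$, $\bk!=\prod k_j!$ and $\alpha^{\bk}=\prod\alpha_j^{k_j}$. For $t>0$ and $v\in\RR^m$ we put $t^v\by=(t^{v_1}y_1,\ldots,t^{v_m}y_m)$. A product of vector spaces of polynomials is the span of the products of their elements. ``General'' means ``in a nonempty Zariski open set''.

\section{Root counting with Khovanskii bases}\label{sec:count}

In this section we first recall the setting of \cite{BBPMZ} and state the theorem. We then prove a lower and an upper bound for the number of solutions.

Fix a monomial order on $\CC[\bx]$ and nonempty finite sets $\mathcal A_1,\ldots,\mathcal A_r$ of nonzero polynomials. Let $V_j$ be the span of $\mathcal A_j$, let $E_j\subset\NN^m$ be the set of leading exponents of the elements of $\mathcal A_j$, and let $Q_j=\conv E_j$. For $\alpha\in\NN^r$ put
\[
V^\alpha=V_1^{\alpha_1}\cdots V_r^{\alpha_r},\qquad Q_\alpha=\alpha_1Q_1+\cdots+\alpha_rQ_r .
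\]
Let $E_\alpha\subset Q_\alpha\cap\ZZ^m$ be the set of all sums with $\alpha_j$ summands from $E_j$ for each $j$.

\begin{definition}[{\bf Khovanskii basis} \cite{KM}]
The set $\bigcup_j\{s_jh\mid h\in\mathcal A_j\}$ is a \emph{Khovanskii basis} of the algebra $S=\bigoplus_\alpha\mathbf s^\alpha V^\alpha\subset\CC[s_1,\ldots,s_r,\bx]$ if its leading monomials generate the initial algebra of $S$. Degree by degree, this says that the set of leading exponents of the nonzero elements of $V^\alpha$ is $E_\alpha$.
\end{definition}

The dimension of a space of polynomials is the number of its leading exponents. So for a Khovanskii basis we have
\begin{equation}\label{eq:lattice}
\dim V^\alpha=\#E_\alpha\leq\#(Q_\alpha\cap\ZZ^m).
\end{equation}

The \emph{mixed volume} $\MV(P_1,\ldots,P_m)$ of polytopes in $\RR^m$ is the coefficient of $\mu_1\cdots\mu_m$ in the polynomial $\vol(\mu_1P_1+\cdots+\mu_mP_m)$. We abbreviate $M(\bk)=\MV(Q_1[k_1],\ldots,Q_r[k_r])$, where $Q_j$ is repeated $k_j$ times. Equivalently,
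\begin{equation}\label{eq:volume}
\vol(Q_\alpha)=\sum_{|\bk|=m}M(\bk)\,\frac{\alpha^{\bk}}{\bk!}.
\end{equation}

Let $U\subset\CC^m$ be the complement of the base locus, that is, the set of points at which each $\mathcal A_j$ has a nonvanishing element. Evaluating $\mathcal A_1,\ldots,\mathcal A_r$ defines a map $\phi$ from $U$ to a product of $r$ projective spaces. Evaluating their leading terms defines a rational map $\phi_{\mathrm{in}}$. The closures $X$ and $Y$ of the two images have the Hilbert functions $H_X(\alpha)=\dim V^\alpha$ and $H_Y(\alpha)=\#E_\alpha$. If $\dim X=m$, the \emph{multidegrees} $\mathbf e(\bk)$ are defined by writing the top homogeneous part of the Hilbert polynomial of $X$ as
\begin{equation}\label{eq:multidegree}
\lim_{\ell\to\infty}\frac{H_X(\ell\alpha)}{\ell^m}=\sum_{|\bk|=m}\mathbf e(\bk)\,\frac{\alpha^{\bk}}{\bk!},\qquad\alpha\in\ZZ_{>0}^r .
\end{equation}
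The multidegrees $\mathbf e_{\mathrm{in}}(\bk)$ of $Y$ are defined in the same way.

\begin{thm}[{\bf The generalized BKK Theorem}]\label{thm:main}
Assume that
\begin{enumerate}
\item the map $\phi$ is generically injective;
\item the set $\bigcup_j\{s_jh\mid h\in\mathcal A_j\}$ is a Khovanskii basis of $S$.
\end{enumerate}
Let $\bk\in\NN^r$ with $|\bk|=m$. Then every system of type $\bk$ has at most
\[
\mathbf e(\bk)=\mathbf e_{\mathrm{in}}(\bk)=\MV(Q_1[k_1],\ldots,Q_r[k_r])
\]
isolated solutions in $U$, counted with multiplicity. A general system of type $\bk$ has exactly this many solutions in $U$, and they are simple.
\end{thm}

\begin{rem}
In \cite{BBPMZ} the map $\phi_{\mathrm{in}}$ is also assumed to be generically injective; we do not need this. The restriction to $U$ is implicit there, since the proof applies $\phi$ to the solutions, and it is explicit in \cite{BettiBorovik}. It cannot be dropped: for $\mathcal A_1=\{x,x^2\}$ the mixed volume is $1$, and the base point $x=0$ is a second root. If every $\mathcal A_j$ contains a constant, then $U=\CC^m$.
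\end{rem}

Apart from basic properties of polytopes, we use two textbook facts.
\begin{itemize}
\item[(R)] \emph{Rouch\'e's principle} \cite[Section 5.2]{GH}. Let $p\in\CC^m$ be an isolated zero, of multiplicity $\nu\geq1$, of a holomorphic map $F$ to $\CC^m$, and let $B$ be a sufficiently small closed ball around $p$. Every holomorphic map that is close enough to $F$ on $B$ has finitely many zeros in $B$, and their multiplicities add up to $\nu$.
\item[(G)] \emph{General fibers} \cite[Proposition 7.16]{Harris}, \cite[Corollary III.10.7]{Hartshorne}. A general fiber of a dominant morphism $I\to P$ between irreducible complex varieties of equal dimension consists of $[\CC(I):\CC(P)]$ reduced points.
\end{itemize}
As usual, they show that there is a general number of solutions.

\begin{lem}\label{lem:general}
For each type $\bk$ there is a number $D(\bk)$ such that a general system has exactly $D(\bk)$ solutions in $U$, all simple, and every system has at most $D(\bk)$ isolated solutions in $U$, counted with multiplicity. Moreover, $m+1$ general polynomials, each taken from one of the $V_j$, have no common zero in $U$.
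\end{lem}

\begin{proof}
Let $P=V_{j_1}\times\cdots\times V_{j_n}$ and $I=\{(f,\bx)\in P\times U\mid f(\bx)=0\}$. Each point of $U$ imposes $n$ independent linear conditions on $P$. So $I$ is a vector bundle over $U$, irreducible of dimension $\dim P+m-n$. For $n=m+1$ the projection $I\to P$ cannot be dominant. For $n=m$ either it is not dominant, and we put $D(\bk)=0$, or (G) gives $D(\bk)$. Every system is a limit of general ones, so the bound follows from (R).
\end{proof}

\subsection{Lower bound for Theorem \ref{thm:main}}

The lower bound needs neither of the two assumptions. The first step of its proof is the construction of Huber and Sturmfels \cite{HS}, which we include for completeness. We only have to exhibit roots, and not to show that we have found all of them.

\begin{lem}\label{lem:lower}
For every type $\bk$ we have $D(\bk)\geq M(\bk)$.
\end{lem}

\begin{proof}
Let the $i$-th equation belong to the block $j_i$. By Lemma~\ref{lem:general} it suffices to find one system with at least $M(\bk)$ isolated solutions in $U$.

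\emph{Step 1: a system in the leading monomials.} Choose general real heights $\omega_i(a)$ for $a\in E_{j_i}$. For $v\in\RR^m$ let $F_i(v)\subset E_{j_i}$ be the set on which $\omega_i(a)+\langle v,a\rangle$ is minimal, and pick $a_i\in F_i(v)$. The vectors $a-a_i$, for $1\leq i\leq m$ and $a\in F_i(v)\setminus\{a_i\}$, are linearly independent. Indeed, $\langle v,a-a_i\rangle=\omega_i(a_i)-\omega_i(a)$, so a dependence would place the heights on one of finitely many hyperplanes.

For $\mu_i>0$ the polytope $\sum_i\mu_iQ_{j_i}$ is subdivided by the cells $\sum_i\mu_i\conv F_i(v)$, which are the projections of the lower faces of the sum of the lifted polytopes. A full-dimensional cell determines $v$. It is affinely a product of simplices, so its volume is proportional to $\prod_i\mu_i^{\#F_i(v)-1}$. Taking the coefficient of $\mu_1\cdots\mu_m$ gives
\[
M(\bk)=\sum_v\delta_v,\qquad\delta_v=|\det(a_1'-a_1,\ldots,a_m'-a_m)|,
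\]
where $v$ runs over the vectors for which every $F_i(v)$ is a pair $\{a_i,a_i'\}$.

Put $f_i=\sum_{a\in E_{j_i}}t^{\omega_i(a)}\bx^a$. For such a $v$, substitute $\bx=t^v\by$ and divide each $f_i$ by its lowest power of $t$. As $t\to0^+$, the system tends to the binomial system $\by^{a_i}+\by^{a_i'}=0$, which has $\delta_v$ solutions in $(\CC^\times)^m$. By (R) they persist for small $t$. Solutions that come from different $v$ have different orders of magnitude in $t$, so they are distinct. Thus, for a small fixed $t$, the $f_i$ have at least $M(\bk)$ isolated common zeros in $(\CC^\times)^m$.

\emph{Step 2: restoring the lower terms.} Write $f_i=\sum_{h\in\mathcal A_{j_i}}\lambda_{i,h}\LT(h)$. On finitely many monomials, a monomial order is induced by a weight vector \cite[Chapter 1]{Sturmfels}. So there is a $w\in\RR^m$ for which the leading exponent $a_h$ of each $h\in\bigcup_j\mathcal A_j$ has larger weight than all other exponents of $h$. Then
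\[
h_\tau(\by):=\tau^{\langle w,a_h\rangle}\,h(\tau^{-w}\by)\longrightarrow\LT(h)(\by)\qquad\text{as }\tau\to0^+ .
\]
By (R), for small $\tau$ the polynomials $\sum_h\lambda_{i,h}h_\tau$ have at least $M(\bk)$ isolated common zeros at which no $h_\tau$ vanishes. In the coordinates $\bx=\tau^{-w}\by$ these are isolated solutions in $U$ of a system of type $\bk$.
\end{proof}

\subsection{Upper bound for Theorem \ref{thm:main}}

The next lemma says that many roots produce many linearly independent polynomials.

\begin{lem}\label{lem:interpolation}
Let $W\subset\CC[\bx]$ be a finite-dimensional space such that the ratios of its elements generate the field $\CC(\bx)$. Let $g_0,\ldots,g_m\in W$, and let $p_1,\ldots,p_d$ be distinct isolated solutions of $g_1=\cdots=g_m=0$ at which $g_0\neq0$. Then there is a $c\in\NN$ such that
\[
\dim W^{\ell+c}\geq d\binom{\ell+m}{m}\qquad\text{for all }\ell\in\NN .
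\]
\end{lem}

\begin{proof}
Choose polynomials $b_1,\ldots,b_d$ with $b_i(p_j)=\delta_{ij}$. Expressing them by ratios of elements of $W$ and clearing denominators, we find $c$ and $0\neq q\in W^c$ with $qb_i\in W^c$ for all $i$. We claim that the elements
\[
q\,b_i\,g_0^{\beta_0}\cdots g_m^{\beta_m}\in W^{\ell+c},\qquad1\leq i\leq d,\quad\beta_0+\cdots+\beta_m=\ell,
\]
are linearly independent. After division by $qg_0^\ell$, a linear relation among them reads
\[
\sum_{i=1}^d b_i(\bx)\,R_i(G(\bx))=0,\qquad G=(g_1/g_0,\ldots,g_m/g_0),
\]
where the coefficients of the polynomials $R_i$ are those of the relation. By (R), for every $\mathbf z\in\CC^m$ near $0$ there are points $p_j'$ near $p_j$ with $G(p_j')=\mathbf z$. Hence $\sum_ib_i(p_j')R_i(\mathbf z)=0$ for all $j$. The matrix $(b_i(p_j'))$ is close to the identity, so $R_i(\mathbf z)=0$ for all $i$. Thus each $R_i$ vanishes near $0$ and is the zero polynomial.
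\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\alpha\in\ZZ_{>0}^r$ and put $W=V^\alpha$. By assumption 1 and (G), the field $\CC(\bx)$ is generated by the ratios $h/h'$ with $h,h'$ in the same set $\mathcal A_j$. Each of these is also a ratio of two elements of $W$.

Let each of $g_0,\ldots,g_m\in W$ be a product of $|\alpha|$ factors, of which $\alpha_j$ are taken from $V_j$, where the tuple of all factors is general. To solve $g_1=\cdots=g_m=0$ we select one factor from each equation. There are $m!\,\alpha^{\bk}/\bk!$ selections of type $\bk$, and each has $D(\bk)$ solutions in $U$. By Lemma~\ref{lem:general}, no $m+1$ factors have a common zero in $U$. So different selections have no solution in common in $U$, and $g_0$ vanishes at none of these solutions. We obtain
\[
d=m!\sum_{|\bk|=m}D(\bk)\,\frac{\alpha^{\bk}}{\bk!}
\]
isolated solutions at which $g_0\neq0$.

The number of lattice points in $\ell Q_\alpha$ is $\ell^m\vol(Q_\alpha)+o(\ell^m)$. Therefore Lemma~\ref{lem:interpolation}, \eqref{eq:lattice} and \eqref{eq:volume} give
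\begin{equation}\label{eq:chain}
\begin{aligned}
\sum_{|\bk|=m}D(\bk)\,\frac{\alpha^{\bk}}{\bk!}
&\leq\liminf_{\ell\to\infty}\frac{\dim V^{\ell\alpha}}{\ell^m}
\leq\limsup_{\ell\to\infty}\frac{\dim V^{\ell\alpha}}{\ell^m}\\
&\leq\vol(Q_\alpha)=\sum_{|\bk|=m}M(\bk)\,\frac{\alpha^{\bk}}{\bk!}.
\end{aligned}
\end{equation}
But $D(\bk)\geq M(\bk)$ for every $\bk$ by Lemma~\ref{lem:lower}. Hence $D(\bk)=M(\bk)$ for every $\bk$, and Lemma~\ref{lem:general} gives both statements about the number of solutions.

It follows also that equality holds throughout \eqref{eq:chain}, for all $\alpha\in\ZZ_{>0}^r$. Comparing coefficients with \eqref{eq:multidegree} yields $\mathbf e(\bk)=M(\bk)$. Finally, $H_X=H_Y$ by \eqref{eq:lattice}, so $\mathbf e_{\mathrm{in}}(\bk)=\mathbf e(\bk)$.
\end{proof}

\begin{rem}
The case $r=1$ is the unmixed theorem \cite[Theorem 2.7]{BBPMZ}, with the count $m!\cdot\vol(Q_1)$. The classical BKK Theorem is a special case as well. Take sets of monomials and add the two sets $\{1,x_1,\ldots,x_m\}$ and $\{x_1\cdots x_m\}$, both with $k_j=0$. The first makes $\phi$ injective, and the second makes $U=(\CC^\times)^m$.
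\end{rem}

\section{Decoupling of Khovanskii bases}\label{sec:decoupling}

This section concerns the verification of assumption 2 when $r=1$. Let $\mathcal A$ be a finite set of nonzero polynomials with span $V$. Recall that $s\mathcal A$ is a Khovanskii basis of the algebra it generates if and only if, for all $\ell$, every leading monomial of $V^\ell$ is a product of $\ell$ leading monomials of $\mathcal A$. We use the following observation, which holds because distinct leading monomials cannot cancel.
\begin{itemize}
\item[($*$)] If a space is spanned by polynomials with pairwise distinct leading monomials, then it has no other leading monomials.
\end{itemize}
The next result is \cite[Theorem 3.8]{BBPMZ}. It is proved there by computing the ideal of a fiber product and applying the subduction criterion of \cite{KM}.

\begin{thm}[{\bf The Decoupling Theorem}]\label{thm:decoupling}
Let $\mathcal A=\mathcal B_1\cup\cdots\cup\mathcal B_d$, where the $\mathcal B_i$ involve pairwise disjoint sets of variables and each contains a nonzero constant. If every $s\mathcal B_i$ is a Khovanskii basis, then so is $s\mathcal A$.
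\end{thm}

\begin{proof}
Let $W_i$ be the span of $\mathcal B_i$. Since $1\in W_i$, we have $W_i^0\subset W_i^1\subset W_i^2\subset\cdots$. For each leading monomial $\mu$ that occurs in this chain, choose $b_{i,\mu}\in W_i^{n_i(\mu)}$ with leading monomial $\mu$ and with $n_i(\mu)$ minimal. Then the $b_{i,\mu}$ with $n_i(\mu)\leq n$ form a basis of $W_i^n$. Consequently,
\[
V^\ell=\sum_{n_1+\cdots+n_d=\ell}W_1^{n_1}\cdots W_d^{n_d}
\]
is spanned by the products $b_{1,\mu_1}\cdots b_{d,\mu_d}$ with $\sum_in_i(\mu_i)\leq\ell$. Their leading monomials $\mu_1\cdots\mu_d$ are pairwise distinct, because the sets of variables are disjoint. By ($*$) these are all the leading monomials of $V^\ell$. By assumption, $\mu_i$ is a product of $n_i(\mu_i)$ leading monomials of $\mathcal B_i$. After padding with factors $1$, the monomial $\mu_1\cdots\mu_d$ is a product of $\ell$ leading monomials of $\mathcal A$.
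\end{proof}

\section{Stationary states of coupled resonators}\label{sec:resonators}

We now recover the count of \cite[Theorems 5.1 and 5.2]{BBPMZ} for general coefficients. The case $n=2$ goes back to \cite{BMMT}, and a tropical proof for one resonator is given in \cite{HoltRen}. Let $n\geq2$ and $\rho_i=u_i^2+v_i^2$. For $N$ resonators with one frequency and a nonlinearity of degree $2n-1$, the Harmonic Balance equations are
\begin{equation}\label{eq:resonators}
\begin{aligned}
a_{0,i}+a_{1,i}u_i+a_{2,i}v_i+\sum_{k=1}^{n-1}a_{k+2,i}\,u_i\rho_i^k+\sum_{j\neq i}c_{j,i}v_j&=0,\\
b_{0,i}+b_{1,i}u_i+b_{2,i}v_i+\sum_{k=1}^{n-1}b_{k+2,i}\,v_i\rho_i^k+\sum_{j\neq i}d_{j,i}u_j&=0,
\end{aligned}
\qquad1\leq i\leq N.
\end{equation}
Observation ($*$) replaces the Gr\"obner basis computation in \cite[Section 5]{BBPMZ}.

\begin{lem}\label{lem:oscillator}
Let $\rho=u^2+v^2$ and $\mathcal B=\{1\}\cup\{u\rho^k,v\rho^k\mid0\leq k\leq n-1\}$. Then $s\mathcal B$ is a Khovanskii basis for every monomial order with $u\succ v$.
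\end{lem}

\begin{proof}
The products of $\ell$ elements of $\mathcal B$ are the polynomials $u^av^b\rho^c$ with $a+b\leq\ell$ and $c\leq(n-1)(a+b)$. If $c\geq1$ and $a+b\leq\ell-2$, then
\[
u^av^b\rho^c=u^{a+2}v^b\rho^{c-1}+u^av^{b+2}\rho^{c-1}
\]
is a sum of two such products with smaller $c$. So the products with $c=0$ or $a+b\in\{\ell-1,\ell\}$ span the same space. For these, the degree $e=a+b+2c$ determines $c$: if $e\leq\ell$ then $c=0$, and otherwise $a+b$ is the element of $\{\ell-1,\ell\}$ with the parity of $e$. Hence their leading monomials $u^{a+2c}v^b$ are pairwise distinct, and ($*$) applies.
\end{proof}

\begin{thm}
Every system \eqref{eq:resonators} has at most $(4n-3)^N$ isolated solutions in $\CC^{2N}$, and a general one has exactly $(4n-3)^N$ solutions.
\end{thm}

\begin{proof}
Let $\mathcal A$ be the union of the copies of $\mathcal B$ in the variables $(u_i,v_i)$. It contains $1$ and all the variables, so $U=\CC^{2N}$ and $\phi$ is injective. By Lemma~\ref{lem:oscillator} and Theorem~\ref{thm:decoupling}, $s\mathcal A$ is a Khovanskii basis. Its polytope $Q$ is the convex hull of $N$ copies, in complementary coordinate planes, of the trapezoid with vertices $(0,0)$, $(2n-1,0)$, $(2n-2,1)$, $(0,1)$. The diagonal through the origin cuts the trapezoid into triangles of normalized areas $2n-1$ and $2n-2$. Choosing one triangle in each plane and taking the convex hull gives a simplex, whose normalized volume is the product of these areas. The simplices cover $Q$. Hence $(2N)!\cdot\vol(Q)\leq(4n-3)^N$, and Theorem~\ref{thm:main} gives the upper bound.

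For the lower bound we take, as in \cite{BBPMZ}, $N$ uncoupled copies of the system
\[
u+v+u\rho^{n-1}=-u+v\rho^{n-1}=0.
\]
With $z=\rho^{n-1}$ it says that $u=vz$ and $v(1+z+z^2)=0$. Apart from the origin, there are $2(n-1)$ values of $\rho$, and for each of them $v^2(1+z^2)=\rho$ has two roots. This gives $4n-3$ solutions per copy. By (R) and the upper bound, all nearby systems \eqref{eq:resonators} have exactly $(4n-3)^N$ isolated solutions. Solving \eqref{eq:resonators} for the constant terms shows that the pairs (coefficients, solution) form an affine space of the same dimension as the space of coefficients. So by (G) a general system has a fixed finite number of solutions, and this number must be $(4n-3)^N$.
\end{proof}

\section{Summary and outlook}

We have derived the generalized BKK Theorem from one explicit system and one dimension count, and the Decoupling Theorem from a choice of bases. In the proof of $D(\bk)=M(\bk)$, the Khovanskii basis enters only through the estimate $\dim V^{\ell\alpha}\leq\ell^m\vol(Q_\alpha)+o(\ell^m)$, and a single $\alpha\in\ZZ_{>0}^r$ suffices. When $\phi$ is generically injective, this estimate therefore certifies the root count on its own. This may be useful for families in which a Khovanskii basis is hard to verify.

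\end{document}
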